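\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{On the Mixed Littlewood Conjecture\\ over Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
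\maketitle

\begin{abstract}
The $p$--adic Littlewood Conjecture of De Mathan and Teuli\'e has a counterpart over any global function field $K$, once a place at infinity and a prime have been chosen. For $K=\F_q(t)$ and the prime $t$, this counterpart was refuted in characteristic 3 by Adiceam, Nesharim and Lunnon. It is now known to fail for every prime $P(t)$ of $\F_q[t]$ when $q$ is odd, with a constant which decays exponentially in $\deg P$.

This article shows that the conjecture fails over \emph{every} global function field of odd characteristic and for \emph{every} choice of the two places. The constant obtained decays only \emph{polynomially} in the class number and in the degrees of the places. Over $\F_q[t]$, it is at least of the order of $1/(d\log d)$, where $d=\deg P$. For a given degree and a given odd characteristic, it takes the largest possible value over all but finitely many finite fields.

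The proof lifts an explicit counterexample from the projective line to $K$ and then twists it by a random affine map. The infinitely many conditions imposed on the twist are shown to reduce to finitely many. The case of characteristic 2 is left open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to the nearest integer. The \emph{Littlewood Conjecture} predicts that $\inf_{m\ge 1} m\,\|m\alpha\|\,\|m\beta\|=0$ for all real $\alpha$ and $\beta$. In the \emph{$p$--adic Littlewood Conjecture} of De Mathan and Teuli\'e~\cite{MT}, one of the two distances gives way to a $p$--adic absolute value, and the prediction becomes
\[
\inf_{m\ge 1}\, m\cdot |m|_p\cdot \|m\alpha\|\,=\,0 .
\]
Both problems are open. In each of them, the exceptional set has Hausdorff dimension zero~\cite{EKL,EK}.

\paragraph{}
This paper deals with the second problem in positive characteristic. Let $K$ be a global function field of characteristic $p$, with full field of constants $\F_q$ and with class number $h$ (the number of divisor classes of degree zero). Fix a place $\infty$ of $K$. Let $A$ be the ring of elements of $K$ which are regular away from $\infty$, and let $K_\infty$ be the completion of $K$ at $\infty$. For $y\in K_\infty$, set
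\[
|y|\,=\,q^{-\deg\infty\,\cdot\,\ord_\infty y}\qquad\text{and}\qquad \|y\|\,=\,\min_{b\in A}|y-b| .
\]
A non--zero ideal $\fa$ of $A$ has norm $|\fa|=\#(A/\fa)=q^{\deg\fa}$. When $\fa\neq A$, define the \emph{$\fa$--adic Littlewood constant} of $\Theta\in K_\infty$ as
\[
c_\fa(\Theta)\,=\,\inf_{n\ge 0}\ \inf_{a\in\fa^n\setminus\{0\}}\ |a|\cdot|\fa|^{-n}\cdot\|a\Theta\| .
\]
For a prime ideal $\fp$, this is the infimum of $|a|\cdot|a|_\fp\cdot\|a\Theta\|$ over all non--zero $a\in A$. The statement that $c_\fa$ vanishes identically will be called the \emph{$\fa$--adic Littlewood Conjecture} ($\fa$--LC).

The case considered in~\cite{MT} is that of $A=\F_q[t]$ and $\fa=(P)$, where
\[
c_P(\Theta)\,=\,\inf_{N\neq 0,\ n\ge 0}\ |N|\cdot\|NP^n\Theta\|\,\le\,\|\Theta\|\,\le\,q^{-1}.
\]
It is known as $P(t)$--LC, and as $t$--LC when $P=t$. Several of the works quoted below use the normalisation $|t|=2$. Their results are restated here with $|t|=q$.

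\paragraph{}
The first counterexample over a finite field is due to Adiceam, Nesharim and Lunnon~\cite{ANL}. They showed with the help of a computer that the Paper--Folding series $\Phi$ satisfies $c_t(\Phi)=q^{-4}$ in characteristic 3. Garrett and Robertson~\cite{GR} refuted $t$--LC in characteristics 5, 7 and 11 by the same method, and Adiceam and Badziahin~\cite{AB} dealt with all $p\equiv 3\pmod 4$ without a computer. Lai and Sprang~\cite{LS} then covered every odd $p$: if $2^j$ is the largest power of 2 dividing $p-1$, then for every irreducible $P$ there is a series $\Theta$ such that
\begin{equation}\label{eq:LS}
c_P(\Theta)\,\ge\,q^{-2^{j+1}\deg P}.
\end{equation}
Badziahin, Pavlenkov and Zorin~\cite{BPZ} developed this construction into uncountable families of counterexamples to $t$--LC.

\paragraph{}
These results all concern the rational function field. Moreover, they reach a general prime $P$ through the substitution $t\mapsto P(t)$, for which Robertson~\cite{R} proved the identity $c_P(\Theta(P))=c_t(\Theta)^{\deg P}$. No series obtained in this way has a constant larger than $q^{-\deg P}$.

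The purpose of this work is to remove both limitations. The first theorem settles the problem in odd characteristic for all curves and all places.

\begin{thm}\label{thm:general}
The $\fa$--adic Littlewood Conjecture fails over every global function field of odd characteristic, for every place $\infty$ and every non--zero proper ideal $\fa$ of $A$. More precisely, there exists $\Theta\in K_\infty$ such that
\[
c_\fa(\Theta)\,\ge\,\frac1q\cdot\frac{1}{p^{27}\,h^5\,(\deg\infty\cdot\deg\fa)^2}\,.
\]
\end{thm}

Over $\F_q[t]$, the exponential decay in~\eqref{eq:LS} is replaced with an almost linear one.

\begin{thm}\label{thm:rational}
Let $q$ be a power of an odd prime $p$ and let $P\in\F_q[t]$ have degree $d\ge1$. Then there exists $\Theta\in\F_q((t^{-1}))$ such that
\[
c_P(\Theta)\,\ge\,\frac1q\cdot\frac{1}{p^{27}\,d\,(1+\log_q d)}\,.
\]
\end{thm}

The exponent 27 has not been optimised. When $q>2p^{27}d$, the right--hand side exceeds $q^{-2}$. Since $c_P(\Theta)$ is a power of $q$, the optimal constant is then attained:

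\begin{coro}\label{cor:optimal}
If $p$ is odd and $q>2p^{27}\deg P$, then $\max_\Theta c_P(\Theta)=q^{-1}$. Equivalently, there is an irrational series $\Theta$ such that all partial quotients of the fractional parts of $\Theta, P\Theta, P^2\Theta,\dots$ have degree one.
\end{coro}

\paragraph{}
The starting point of the proofs is an explicit series. Fix a non--square $\varepsilon\in\F_p$ and define a sequence in $\F_p$ by
\begin{equation}\label{eq:seq}
\lambda_0=0,\qquad \lambda_{2n+1}=\varepsilon^{n}\quad(n\ge0),\qquad \lambda_{2n}=\lambda_n+\varepsilon\lambda_{2n-2}\quad(n\ge1).
\end{equation}
Some power of $\fa$ is principal, so that the following statement applies to every $\fa$.

\begin{thm}\label{thm:explicit}
Assume that $p$ is odd and that $s\in A$ generates a positive power of $\fa$. Then the element $\Lambda=\sum_{n\ge1}\lambda_ns^{-n}$ of $K_\infty$ satisfies $c_\fa(\Lambda)\ge|s|^{-2}$.
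\end{thm}

For $t$--LC, this gives the bound $q^{-2}$ in every odd characteristic. That bound was announced for $p=3$ in~\cite[\S 7.1]{ANL}, and for $p\equiv3\pmod 4$ it can be read off from~\cite[Proposition~2.3]{LS}. The counterexamples in Theorems~\ref{thm:general} and~\ref{thm:rational} are either $\Lambda$ itself or of the form $(\Lambda+\rho)/B(s)$. Here $B$ is an irreducible polynomial of degree 6 over $\F_p$, and $\rho\in A$ is found by averaging over the residues modulo $B(s)$.

\paragraph{}
Section~\ref{sec:reduction} restates the problem in terms of vector bundles. Section~\ref{sec:seed} studies the sequence~\eqref{eq:seq}. The descent used there, which separates even and odd parts and relies on a quadratic non--residue, is a variant of the arguments in~\cite{AB,LS}. Section~\ref{sec:lift} extends Robertson's lower bound to arbitrary curves. The main new step is the twist carried out in Section~\ref{sec:twist}. For one bundle at a time, it is a first moment argument of the classical Minkowski--Hlawka type. The point is that a single twist can be made to work for infinitely many bundles. Section~\ref{sec:open} records what remains open.

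\section{Reduction of the Problem to the Instability of certain Vector Bundles}\label{sec:reduction}

No assumption is made on the characteristic in this section. Given a place $v$ of $K$, let $\cO_v$ be the valuation ring of the completion $K_v$ and let $\pi_v$ be a uniformiser. The Riemann--Roch space of a divisor $Z$ is denoted by $\cL(Z)$. The only estimate needed about it is the standard one (see~\cite[Chapter~5]{Ro} for background):
\begin{equation}\label{eq:RR}
\dim_{\F_q}\cL(Z)\,\le\,\deg Z+1\qquad\text{when }\deg Z\ge0 .
\end{equation}

A \emph{bundle} over $K$ is a family $E=(E_v)_v$ of lattices $E_v=g_v\cO_v^2$, where $g_v\in\GL_2(K_v)$ and where $E_v=\cO_v^2$ for all but finitely many $v$. Its determinant divisor is $C_E=-\sum_v\ord_v(\det g_v)\,v$, and its degree is $\deg E=\deg C_E$. For a non--zero vector $\xi\in K^2$, put
\[
\nu_v(\xi)=\max\{j\in\Z\,:\,\xi\in\pi_v^jE_v\}\qquad\text{and}\qquad \dv_E\xi=\sum_v\nu_v(\xi)\,v .
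\]
Multiplying $\xi$ by $y\in K^\times$ adds the principal divisor of $y$ to $\dv_E\xi$. The following quantity is therefore well defined.

\begin{defi}
The \emph{excess} in $E$ of the line $\ell=K\xi$ is the integer $\ex(\ell,E)=2\deg(\dv_E\xi)-\deg E$.
\end{defi}

The excess is unchanged when an element of $\GL_2(K)$ is applied to both $\ell$ and $E$. It is also unchanged when $E_\infty$ is multiplied by a non--zero scalar.

\begin{lem}\label{lem:count}
Let $E$ be a bundle over $K$.
\begin{enumerate}
\item Distinct lines $\ell$ and $\ell'$ satisfy $\ex(\ell,E)+\ex(\ell',E)\le0$. In particular, there is a line $\ell_0$ of maximal excess.
\item For every $u\in\Z$, at most $4h\,q^{1-u}$ lines other than $\ell_0$ have excess at least $u$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\eta,\xi\in K^2$ are linearly independent, then $\ord_v\det(\eta,\xi)\ge\nu_v(\eta)+\nu_v(\xi)+\ord_v\det g_v$ for every $v$. Thus
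\begin{equation}\label{eq:det}
\dv\big(\det(\eta,\xi)\big)\,\ge\,\dv_E\eta+\dv_E\xi-C_E .
\end{equation}
Taking degrees proves the first claim.

Write $\ell_0=K\eta$ and $j_0=\ex(\ell_0,E)$. Let $j$ be the excess of some line other than $\ell_0$, so that $j\le j_0$ and $j\le -j_0$. Choose a representative $Z$ in each of the $h$ divisor classes of degree $(j+\deg E)/2$, and consider the $\F_q$--vector space
\[
V_Z\,=\,\{\xi\in K^2\setminus\{0\}\,:\,\dv_E\xi\ge Z\}\cup\{0\}.
\]
Every line of excess $j$ contains at least $q-1$ non--zero vectors of one of these spaces. The linear map $\xi\mapsto\det(\eta,\xi)$ on $V_Z$ has kernel $\cL(\dv_E\eta-Z)\,\eta$. By~\eqref{eq:det}, its image lies in $\cL(C_E-\dv_E\eta-Z)$. These two divisors have the non--negative degrees $(j_0-j)/2$ and $(-j_0-j)/2$, whence $\dim V_Z\le 2-j$ by~\eqref{eq:RR}. The number of lines to be counted is therefore at most
\[
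\sum_{j\ge u}\frac{h\,q^{2-j}}{q-1}\,=\,\frac{q^2}{(q-1)^2}\,h\,q^{1-u}\,\le\,4h\,q^{1-u}.\qedhere
\]
\end{proof}

Given $\Theta\in K_\infty$ and a \emph{position} $(m,n)\in\Z\times\Z_{\ge0}$, define a bundle $E_\Theta(m,n)$ by
\begin{align*}
E_\Theta(m,n)_\infty&=\{(a,b)\in K_\infty^2\,:\,\ord_\infty a\ge0,\ \ord_\infty(a\Theta-b)\ge m\},\\
E_\Theta(m,n)_v&=\fa^n\cO_v\times\cO_v\qquad(v\neq\infty).
\end{align*}
Its degree is $-m\deg\infty-n\deg\fa$. Let $\alpha_v$ be the exponent of $v$ in $\fa$. The excess of the line $\ell=K(a,b)$ is then
\begin{equation}\label{eq:formula}
\begin{split}
\ex(\ell,E_\Theta(m,n))\,=\ &\deg\infty\cdot\big(m+2\min\{\ord_\infty a,\ \ord_\infty(a\Theta-b)-m\}\big)\\
&+\sum_{v\neq\infty}\deg v\cdot\big(n\alpha_v+2\min\{\ord_va-n\alpha_v,\ \ord_vb\}\big).
\end{split}
\end{equation}
The line $L=K(0,1)$ corresponds to no approximation of $\Theta$ and has to be set apart. Its excess is
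\begin{equation}\label{eq:L}
\ex(L,E_\Theta(m,n))\,=\,n\deg\fa-m\deg\infty .
\end{equation}

The next statement is a form of the usual correspondence between Diophantine approximation and lattices.

\begin{prop}\label{prop:reduction}
Let $D\in\Z$. If $\ex(\ell,E_\Theta(m,n))\le D$ for all positions $(m,n)$ and all lines $\ell\neq L$, then $c_\fa(\Theta)\ge q^{-D}$. The converse holds when $A$ is a principal ideal domain.
\end{prop}

\begin{proof}
Let $a\in\fa^n\setminus\{0\}$, $b\in A$ and $\ell=K(a,b)$. Then $a\Theta\neq b$, for otherwise~\eqref{eq:formula} would tend to infinity with $m$. Take $m=\ord_\infty(a\Theta-b)-\ord_\infty a$. The minima attached to the finite places in~\eqref{eq:formula} are non--negative, so that
\[
|a|\cdot|\fa|^{-n}\cdot|a\Theta-b|\,\ge\,q^{-\ex(\ell,E_\Theta(m,n))}\,\ge\,q^{-D}.
\]

Conversely, let $A$ be principal, let $(m,n)$ be any position and let $\ell\neq L$. Choose a generator $(a,b)$ of the $A$--module $\ell\cap(\fa^n\times A)$. Then $a\neq0$ and the minima attached to the finite places vanish. As twice the minimum of two numbers is at most their sum, \eqref{eq:formula} gives
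\[
q^{-\ex(\ell,E_\Theta(m,n))}\,\ge\,|a|\cdot|\fa|^{-n}\cdot|a\Theta-b|\,\ge\,c_\fa(\Theta).\qedhere
\]
\end{proof}

\section{A Sequence with Small Deficiency in every Odd Characteristic}\label{sec:seed}

Let $\F$ be a finite field and let $s$ be an indeterminate. In the terminology of~\cite[Theorem~2.2]{ANL}, a series $\Lambda\in\F((s^{-1}))$ has \emph{deficiency at most $\delta$} if $c_s(\Lambda)\ge(\#\F)^{-\delta}$, the constant being computed over $\F[s]$.

\begin{thm}\label{thm:seed}
Let $p$ be odd. The series $\Lambda=\sum_{n\ge1}\lambda_ns^{-n}$ defined by~\eqref{eq:seq} has deficiency at most $2$ over $\F_p$.
\end{thm}

\begin{proof}
Put $x=s^{-1}$ and $\varphi(x)=\sum_{n\ge1}\lambda_nx^n$. The relations~\eqref{eq:seq} say that
\begin{equation}\label{eq:mahler}
(1-\varepsilon x^2)\,\varphi(x)\,=\,x+\varphi(x^2).
\end{equation}
Assume that $|N|\cdot\|Ns^n\Lambda\|\le p^{-3}$ for some $n\ge0$ and some non--zero $N\in\F_p[s]$. Put $u=\deg N$ and $w=u+n$. Write $N=s^uQ(x)$, and write the polynomial part of $Ns^n\Lambda$ as $s^wR(x)$. The polynomials $Q,R\in\F_p[x]$ then satisfy
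\begin{equation}\label{eq:violation}
Q\neq0,\qquad \deg Q\le u\le w,\qquad \deg R\le w,\qquad \ord_x(Q\varphi-R)\ge u+w+3 .
\end{equation}
Among all solutions $(Q,R,u,w)$ to~\eqref{eq:violation}, choose one for which $u+w$ is minimal. Then $Q$ and $R$ are coprime. Indeed, removing a common factor of degree $j$ allows one to lower both $u$ and $w$ by $j$, and it lowers the order of $Q\varphi-R$ by at most $j$.

Let $\psi=Q\varphi-R$. By~\eqref{eq:mahler}, the series $(1-\varepsilon x^2)\big(Q(-x)\psi(x)-Q(x)\psi(-x)\big)$ equals
\[
2x\,Q(x)Q(-x)-(1-\varepsilon x^2)\big(R(x)Q(-x)-R(-x)Q(x)\big).
\]
This is a polynomial of degree at most $u+w+2$ and of order at least $u+w+3$, so it vanishes. In other words, the rational function $(1-\varepsilon x^2)R/Q-x$ is even. As $p$ is odd, it can be written as $R_1(x^2)/Q_1(x^2)$ with $Q_1$ and $R_1$ coprime. Hence
\[
\frac{R(x)}{Q(x)}\,=\,\frac{xQ_1(x^2)+R_1(x^2)}{(1-\varepsilon x^2)\,Q_1(x^2)}\,.
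\]

The fraction on the right is reduced. Its numerator is coprime to $Q_1(x^2)$. Its remainder modulo $1-\varepsilon x^2$ is $xQ_1(\varepsilon^{-1})+R_1(\varepsilon^{-1})\neq0$, and $1-\varepsilon x^2$ is irreducible because $\varepsilon$ is not a square. After multiplying $Q_1$ and $R_1$ by a constant, one thus has
\[
Q=(1-\varepsilon x^2)\,Q_1(x^2)\qquad\text{and}\qquad R=xQ_1(x^2)+R_1(x^2).
\]
Equation~\eqref{eq:mahler} now gives $\psi(x)=(Q_1\varphi-R_1)(x^2)$.

Set $u_1=\lfloor u/2\rfloor-1$ and $w_1=\lfloor w/2\rfloor$. Then $\deg Q_1\le u_1\le w_1$. Also, $\deg R_1\le w_1$ because $R_1(x^2)$ is the even part of $R$. Finally,
\[
2\ord_x(Q_1\varphi-R_1)\,\ge\,u+w+3\,\ge\,2(u_1+w_1)+5 .
\]
The order being an integer, it is at least $u_1+w_1+3$. Thus $(Q_1,R_1,u_1,w_1)$ is a solution to~\eqref{eq:violation} with $u_1+w_1<u+w$, which is a contradiction.
\end{proof}

\section{Lifting a Counterexample to a Global Function Field}\label{sec:lift}

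The following setting, in which the characteristic is arbitrary, is kept until the end of Section~\ref{sec:types}. Let $\F$ be a subfield of $\F_q$ with $\kappa$ elements. Let $s\in A$ be such that $sA=\fa^f$ with $f\ge1$, and put
\[
e=-\ord_\infty s,\qquad d=e\deg\infty=f\deg\fa .
\]
Thus $|s|=q^d$, and $K$ is a finite extension of $\F(s)$ in which $\infty$ is the only place above the infinite place. Let $\Lambda\in\F((s^{-1}))\subset K_\infty$ have deficiency at most $\delta$ over $\F$, where $\delta\ge1$ is an integer.

Two families of bundles are attached to $\Lambda$. The bundles $E_\Lambda(m',n')$ formed over $\F(s)$ with the ideal $(s)$ are denoted by $F(m',n')$. The bundles $E_\Lambda(m,n)$ formed over $K$ with the ideal $\fa$ are denoted by $G(m,n)$. The line spanned by $(0,1)$ is called $L$ over either field. By Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:coarse}
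\ex(\ell,F(m',n'))\le\delta\qquad\text{for all lines }\ell\neq L\text{ over }\F(s).
\end{equation}

A bundle $F$ over $\F(s)$ pulls back to a bundle $F^K$ over $K$, whose lattice at $v$ is the $\cO_v$--span of the lattice of $F$ at the place below $v$. The definitions show that $G(em',fn')=F(m',n')^K$. More generally, for $0\le i\le e$ and $0\le j\le f$,
\begin{equation}\label{eq:interpolation}
G(em'+i,fn'+j)_v\,=\,\pi_v^{k_v}F(m',n')^K_v+F(m'+1,n'+1)^K_v ,
\end{equation}
where $k_\infty=i$ and where $k_v=j\alpha_v$ for $v\neq\infty$. (At $\infty$, this is seen in the coordinates $a$ and $a\Lambda-b$.)

The splitting theorem for bundles on the projective line holds over any field~\cite{HM}. In the present language, it reads as follows.

\begin{thm}[Birkhoff--Grothendieck]\label{thm:split}
For every bundle $F$ over $\F(s)$, there exist $g\in\GL_2(\F(s))$ and integers $u\ge u'$ such that $gF$ has the lattice $s^u\cO_\infty\times s^{u'}\cO_\infty$ at the infinite place and the standard lattice at all other places.
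\end{thm}

The line spanned by $g^{-1}(1,0)$ has excess $u-u'\ge0$ in $F$ and excess $(u-u')d$ in $F^K$. By Lemma~\ref{lem:count}(1), the maximal excess in $F$ is therefore $u-u'$. The same lemma also yields the following property:
\begin{itemize}
\item[$(*)$] a line with positive excess in $F^K$ is spanned by a vector in $\F(s)^2$, and its excess is $d$ times that of the corresponding line in $F$.
\end{itemize}

\begin{prop}\label{prop:lift}
For all positions $(m,n)$ and all lines $\ell\neq L$ over $K$, one has $\ex(\ell,G(m,n))\le\delta d$. Consequently, $c_\fa(\Lambda)\ge q^{-\delta d}$.
\end{prop}

\begin{proof}
Assume that $\ex(\ell,G(m,n))>\delta d\ge d$. The position $(m,n)$ lies in a rectangle
\[
[em',em'+e]\times[fn',fn'+f]\qquad\text{with }n'\ge0 .
\]
By~\eqref{eq:formula}, a unit step in $m$ changes the excess by at most $\deg\infty$, and a unit step in $n$ changes it by at most $\deg\fa$. Moving to the nearest corner of the rectangle thus changes it by at most $d/2+d/2$, and so leaves it positive. By $(*)$, the line $\ell$ is spanned by some $(a,b)\in\F(s)^2$.

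It follows that $\ord_\infty a$ and $\ord_\infty(a\Lambda-b)$ are multiples of $e$. Likewise, when $\alpha_v>0$, the valuations $\ord_va$ and $\ord_vb$ are multiples of $f\alpha_v$ or are infinite. The right--hand side of~\eqref{eq:formula} is then an affine function on the rectangle. It thus exceeds $\delta d$ at one of the corners, which contradicts $(*)$ and~\eqref{eq:coarse}. The last claim follows from Proposition~\ref{prop:reduction}.
\end{proof}

Theorem~\ref{thm:explicit} results from Theorem~\ref{thm:seed} and from Proposition~\ref{prop:lift} applied with $\F=\F_p$ and $\delta=2$.

\section{Twisting the Lifted Counterexample}\label{sec:twist}

Pulling back multiplies the maximal excess by $d$. This section shows that most of this loss can be recovered. Put
\[
r=2\delta+2
\]
and fix an irreducible polynomial $B\in\F[s]$ of degree $r$. As an element of $A$, it is coprime to $\fa$ and satisfies $|B|=q^{rd}$. Define
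\[
S\,=\,\sum_{\fd\mid B}\frac1{|\fd|}\qquad\text{and}\qquad T\,=\,(r+1)(\kappa+1)^2\kappa^{3r},
\]
where the sum runs over the ideals of $A$ dividing $BA$.

\begin{thm}\label{thm:transfer}
In the setting of Section~\ref{sec:lift}, there exists $\Theta\in K_\infty$ such that
\[
c_\fa(\Theta)\,\ge\,\big(5\,q\,h\,e\,f\,S\,T\big)^{-1}.
\]
\end{thm}

For $\rho\in A$, let $\Theta_\rho=(\Lambda+\rho)/B$. Let $G_\rho(m,n)$ be the bundle which agrees with $G(m,n)$ except at the finite places $v$ dividing $B$. At those places, the lattice $\cO_v^2$ is replaced with
\begin{equation}\label{eq:twist}
\{(a,b)\in\cO_v^2\,:\,b+\rho a\in B\cO_v\}.
\end{equation}
This bundle depends only on $\rho$ modulo $B$, and its degree is $\deg G(m,n)-rd$.

The linear map $(a,b)\mapsto(a,Bb-\rho a)$ preserves $L$. Since $a\Lambda-(Bb-\rho a)=B(a\Theta_\rho-b)$ and $\ord_\infty B=-re$, it sends $E_{\Theta_\rho}(m,n)$ onto $G_\rho(m-re,n)$. By Proposition~\ref{prop:reduction}, it is thus enough to bound the excess of the lines $\ell\neq L$ in the bundles $G_\rho(m,n)$.

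\subsection{The Twist at a Single Position}

Let $\ell$ be a line. For each place $v$ dividing $B$, choose a generator $(a_v,b_v)$ of $K_v\ell\cap\cO_v^2$ and set
\[
\gamma_v=\min\{\ord_vB,\ \ord_v(b_v+\rho a_v)\}.
\]
Let $\fd(\ell,\rho)$ be the ideal dividing $BA$ with exponents $\gamma_v$. The least power of $\pi_v$ which takes $(a_v,b_v)$ into the lattice~\eqref{eq:twist} has exponent $\ord_vB-\gamma_v$. Hence
\begin{equation}\label{eq:change}
\ex(\ell,G_\rho(m,n))\,=\,\ex(\ell,G(m,n))-rd+2\deg\fd(\ell,\rho).
\end{equation}
If $\gamma_v>0$, then $a_v$ is a unit and $\rho\equiv-b_v/a_v$ modulo $\pi_v^{\gamma_v}$. When $\rho$ is drawn uniformly from $A/BA$, it follows that
\begin{equation}\label{eq:prob}
\mathbb{P}\big(\fd(\ell,\rho)=\fd\big)\,\le\,|\fd|^{-1}\qquad\text{for every }\fd\mid B .
\end{equation}
Note also that $\fd(L,\rho)=A$ for every $\rho$.

Call a position \emph{relevant} if $\ex(L,G(m,n))\le rd$. At a relevant position, the excess of $L$ in $G_\rho(m,n)$ is at most 0. At any other position it is positive, so that all lines $\ell\neq L$ have negative excess by Lemma~\ref{lem:count}(1). Only the relevant positions therefore need to be examined.

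\begin{lem}\label{lem:single}
Let $(m,n)$ be a relevant position and let $D$ be an integer with $1\le D\le\delta d$. The probability that $G_\rho(m,n)$ has a line of excess at least $D$ is at most $5hS\,q^{1-D}$.
\end{lem}

\begin{proof}
Let $\ell_0$ be a line of maximal excess in $G(m,n)$. By~\eqref{eq:change}, \eqref{eq:prob} and Lemma~\ref{lem:count}(2), the lines other than $\ell_0$ contribute at most
\[
\sum_{\fd\mid B}\frac{4h\,q^{1-(D+rd-2\deg\fd)}}{|\fd|}\,=\,4h\,q^{1-D}\sum_{\fd\mid B}\frac{|\fd|}{|B|}\,=\,4hS\,q^{1-D}.
\]

If $\ell_0=L$, this line contributes nothing. Otherwise, its excess in $G(m,n)$ is at most $\delta d$ by Proposition~\ref{prop:lift}. It can then reach the excess $D$ in $G_\rho(m,n)$ only if
\[
2\deg\fd(\ell_0,\rho)\,\ge\,D+(r-\delta)d\,=\,D+\delta d+2d\,\ge\,2(D+d).
\]
Let $\Omega$ be the number of prime factors of $BA$, counted with multiplicity. The residue field of each of them contains $\F[s]/(B)$ and so has at least $2^r$ elements. Thus $2^{r\Omega}\le q^{rd}$, and $BA$ has at most $2^\Omega\le q^d$ divisors. By~\eqref{eq:prob}, the line $\ell_0$ contributes at most $q^d\cdot q^{-D-d}=q^{-D}$. Since $hS\ge1$, the lemma follows.
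\end{proof}

\subsection{Reduction to Finitely Many Positions}\label{sec:types}

\begin{lem}\label{lem:types}
The relevant positions can be partitioned into at most $efT$ classes such that, for every $\rho\in A$, the maximal excess in $G_\rho(m,n)$ is constant on each class.
\end{lem}

\begin{proof}
Write a relevant position as $m=em'+i$ and $n=fn'+j$, where $0\le i<e$ and $0\le j<f$. By~\eqref{eq:L},
\[
(n'-m'-1)\,d\,<\,n\deg\fa-m\deg\infty\,\le\,rd .
\]
The excess $n'-m'$ of $L$ in $F(m',n')$ is thus at most $r$. By~\eqref{eq:coarse}, the same bound holds for all other lines.

Apply Theorem~\ref{thm:split} to $F(m',n')$ to obtain $g$, $u$ and $u'$. Then $0\le u-u'\le r$. For a bundle $E$ over $\F(s)$ or over $K$, let $\widetilde E$ be the bundle obtained from $gE$ by multiplying the lattice at infinity by $s^{-u'}$. It has the same maximal excess as $E$. Attach the following data to the position $(m,n)$.
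\begin{enumerate}
\item The pair $(i,j)$, which takes $ef$ values.
\item The bundle $\widetilde F(m',n')$. It is determined by $u-u'$, which takes at most $r+1$ values.
\item The bundle $\widetilde F(m'+1,n'+1)$. It differs from the previous one only at the places $s=0$ and $s=\infty$, at each of which it is a sublattice of index $\kappa$. This leaves $(\kappa+1)^2$ possibilities.
\item The class of $g$ in $\PGL_2(\F[s]/(B))$. This class is defined because $g$ preserves the standard lattice at the place $B$. It takes at most $\kappa^{3r}$ values.
\end{enumerate}
These data do not involve $\rho$, and they take at most $efT$ values.

It remains to check that, together with $\rho$, they determine the bundle $\widetilde G_\rho(m,n)$. Identity~\eqref{eq:interpolation} is preserved by $g$ and by the scaling at infinity. The first three items therefore determine the lattices at all places not dividing $B$, including $\infty$. At a place $v$ dividing $B$, the lattice is the image under $g$ of~\eqref{eq:twist}. Since~\eqref{eq:twist} lies between $B\cO_v^2$ and $\cO_v^2$, its image depends only on $\rho$ and on the fourth item.
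\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $X=5qhefST$ and let $D\ge1$ be the integer such that $q^{D-1}\le X<q^D$. If $D>\delta d$, then Proposition~\ref{prop:lift} gives $c_\fa(\Lambda)\ge q^{1-D}\ge X^{-1}$, and one can take $\Theta=\Lambda$.

Assume that $D\le\delta d$. By Lemmata~\ref{lem:single} and~\ref{lem:types}, the probability that $G_\rho(m,n)$ has a line of excess at least $D$ at some relevant position is at most
\[
efT\cdot5hS\,q^{1-D}\,=\,Xq^{-D}\,<\,1 .
\]
For some $\rho$, all lines $\ell\neq L$ therefore have excess at most $D-1$ in all the bundles $G_\rho(m,n)$. Proposition~\ref{prop:reduction} yields $c_\fa(\Theta_\rho)\ge q^{1-D}\ge X^{-1}$.
\end{proof}

\subsection{Completion of the Proofs}

Let $p$ be odd. By Theorem~\ref{thm:seed}, one can apply Theorem~\ref{thm:transfer} with $\F=\F_p$, $\delta=2$ and $r=6$. Then $5T=35(p+1)^2p^{18}\le63\,p^{20}$, so that some $\Theta$ satisfies
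\begin{equation}\label{eq:master}
c_\fa(\Theta)^{-1}\,\le\,63\,p^{20}\,q\,h\,e\,f\,S .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\Delta=\deg\infty\cdot\deg\fa$ and regard $\fa$ as a divisor. The divisor $(\deg\infty)\,\fa-(\deg\fa)\,\infty$ has degree zero, so that $h$ times this divisor is the divisor of some $s\in A$. For this choice of $s$,
\[
f=h\deg\infty,\qquad e=h\deg\fa,\qquad d=h\Delta,\qquad ef=h^2\Delta .
\]
By~\eqref{eq:RR}, there are at most $h\,q^{j+1}/(q-1)\le\frac32hq^j$ effective divisors of degree $j\ge0$. Summing over $j\le6d$ gives
\[
S\,\le\,\tfrac32\,h\,(6d+1)\,\le\,11\,h^2\Delta .
\]
The right--hand side of~\eqref{eq:master} is thus at most $693\,p^{20}q\,h^5\Delta^2$, and $693<3^7\le p^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Take $s=P$, so that $h=f=1$ and $e=d$. The polynomial $B(P)$ has degree $6d$, and
\[
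S\,\le\,\prod_{\fp\mid B(P)}\Big(1+\frac1{|\fp|-1}\Big).
\]
Let $J=\lfloor\log_q(6d)\rfloor$. At most $6d$ primes of degree larger than $J$ occur, and each has norm at least $6d+1$. Together they contribute a factor at most $(1+1/(6d))^{6d}\le3$. The prime $t$ contributes at most $3/2$. There are at most $(q^j-1)/j$ other primes of degree $j$, as each of them has $j$ roots in $\F_{q^j}^\times$. Those of degree at most $J$ therefore contribute at most $\exp\big(\sum_{j\le J}1/j\big)\le2(J+1)$. Altogether,
\[
S\,\le\,9(J+1)\,\le\,9(1+\log_36+\log_qd)\,\le\,24\,(1+\log_qd).
\]
The theorem follows from~\eqref{eq:master}, since $63\cdot24=1512<3^7\le p^7$.
\end{proof}

\section{The Remaining Cases}\label{sec:open}

\subsection{On the Dependence of the Constant on the Prime}

Theorem~\ref{thm:rational} is optimal in the range of Corollary~\ref{cor:optimal}. For fixed $q$ and large $d$, it falls short of the upper bound $q^{-1}$ by a factor of the order of $d\log d$. The factor $d$ arises because the $d$ values of the index $i$ in Lemma~\ref{lem:types} are handled by a union bound. The present method does not remove it.

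\begin{qst}
Let $q$ be odd. Is $\sup_\Theta c_P(\Theta)$ bounded away from zero as $P$ runs over the irreducible polynomials in $\F_q[t]$?
\end{qst}

\subsection{On Fields with Characteristic 2}

No counterexample is obtained here in characteristic 2. The proof of Theorem~\ref{thm:seed} requires both the involution $x\mapsto-x$ and a non--square constant, and neither is available over a finite field of even order. The rest of the argument is valid in every characteristic. Theorem~\ref{thm:transfer}, applied with the element $s$ chosen in the proof of Theorem~\ref{thm:general}, thus has the following consequence.

\begin{coro}
If $t$--LC fails over a finite field $\F$, then $\fa$--LC fails over every global function field whose field of constants contains $\F$, for all choices of $\infty$ and $\fa$.
\end{coro}

In particular, a single counterexample to $t$--LC over $\F_2$ would settle every case not covered by Theorem~\ref{thm:general}.

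\end{document}
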